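\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\def\k{\Bbbk}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\0{{\bar 0}}
\def\1{{\bar 1}}
\def\a{\mathfrak a}
\def\b{\mathfrak b}
\def\De{\Delta}
\def\la{\lambda}
\def\Si{\mathfrak S}
\def\op{{\mathrm{op}}}
\def\cF{\mathcal F}
\def\G{\tilde\Gamma}
\def\T{\mathsf T}
\def\W{\mathsf W}
\def\bla{{\boldsymbol\lambda}}
\def\bmu{{\boldsymbol\mu}}
\def\bnu{{\boldsymbol\nu}}
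\def\ul{\underline}

\begin{document}

\title[Good filtrations and Ringel duality]{{\bf Good filtrations and Ringel duality for Schur algebras of arbitrary quasi-hereditary superalgebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleshchev and Weinschelbaum showed that tensor products of standard modules over the generalized Schur algebra $T^A(n)$ have standard filtrations, provided that the ground ring is a field and the quasi-hereditary superalgebra $A$ is conforming and defined in characteristic zero. We remove the three assumptions, and prove that standard filtration dimension is additive on tensor products. In particular, we show that every quasi-hereditary superalgebra is Morita equivalent to a conforming one, canonically so over a field. The resulting Schur algebra construction commutes with Ringel duality. Without the change of $A$, the Ringel duality conjecture of Kleshchev and Weinschelbaum fails in every odd characteristic.
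\end{abstract}

\maketitle

\section{Introduction}

The tensor product of two Weyl modules over a general linear group is filtered by Weyl modules, with multiplicities given by the Littlewood--Richardson rule. Over fields this is the type $A$ case of theorems of Wang, Donkin and Mathieu \cite{Wang,DoF,Mat}. Boffi \cite{Bo} constructed such a filtration over any commutative ring.

To a superalgebra $A$ and a subalgebra $\a\subseteq A_\0$, Kleshchev and Muth \cite{KM2} attach a bisuperalgebra
$$T^A_\a(n)=\bigoplus_{d\geq0}T^A_\a(n,d).$$
It is denoted $S^A(n)$ if $\a=A_\0$, and there is always a homomorphism $T^A_\a(n)\to S^A(n)$. Let $A$ be based quasi-hereditary, with poset $I$ and heredity basis $\{xy\}$. Assume that $A$ is defined over a domain of characteristic $0$, and that it is \emph{conforming}: the $xy$ with both $x$ and $y$ even span a unital subalgebra $\a$. Then $T^A(n,d):=T^A_\a(n,d)$ is quasi-hereditary for $d\leq n$, with standard modules $\De(\bla)$ and costandard modules $\nabla(\bla)$ labeled by the $I$-multipartitions of $d$ \cite{KM3}. Under these assumptions, and after extension of scalars to a field, Kleshchev and Weinschelbaum \cite{KW1} proved that $\De(\bla)\otimes\De(\bmu)$ has a standard filtration.

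We define $\De(\bla)$ and $\nabla(\bla)$ as $S^A(n)$-modules with none of these assumptions. We also introduce \emph{strongly conforming} superalgebras (Definition~\ref{DStrong}), a class which contains the purely even quasi-hereditary algebras and the extended zigzag superalgebras. Write $\dim_\De V$ for the minimal length of a resolution of $V$ by modules with standard filtrations, and $c^{\bnu}_{\bla,\bmu}:=\prod_{i\in I}c^{\nu^{(i)}}_{\la^{(i)},\mu^{(i)}}$ for the product of Littlewood--Richardson coefficients.

\vspace{2mm}
\noindent{\bf Main Theorem.}
{\em Let $A$ be any based quasi-hereditary superalgebra over any commutative ring $\k$.
\begin{enumerate}
\item[{\rm(i)}] For all $n,\bla,\bmu$, the $S^A(n)$-module $\De(\bla)\otimes\De(\bmu)$ has a filtration with factors $\De(\bnu)$, each occurring $c^{\bnu}_{\bla,\bmu}$ times.
\item[{\rm(ii)}] If $A$ is conforming and $d\leq n$, then $T^A(n,d)$ is quasi-hereditary with standard modules $\De(\bla)$. Every $A$ becomes conforming, and even strongly conforming, after a Morita superequivalence preserving standard modules. Over a field there is a canonical such replacement $\hat A$.
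\item[{\rm(iii)}] If $\k$ is a field, $A$ is conforming and $d+c\leq n$, then for non-zero modules $V$ over $T^A(n,d)$ and $V'$ over $T^A(n,c)$ we have
$$\dim_\De(V\otimes V')=\dim_\De V+\dim_\De V'.$$
So $V\otimes V'$ has a standard filtration if and only if $V$ and $V'$ both do.
\end{enumerate}
The dual statements hold for costandard modules.}
\vspace{2mm}

In (ii), the bases in the definition of a based quasi-hereditary algebra are replaced with projective $\k$-modules, see \S\ref{SSQH}. This makes no difference over a local ring or a principal ideal domain.

The motivation for \cite{KW1} was Ringel duality. Donkin \cite{DoT} proved that the classical Schur algebra $S(n,d)$ is Ringel self-dual for $d\leq n$, and the same is proved for the extended zigzag Schur algebra in \cite{KW2}. It is conjectured in \cite[\S1]{KW2} that if $A'$ is a Ringel dual of $A$, then $T^{A'}_{\a'}(n,d)$ is a Ringel dual of $T^A_\a(n,d)$ for a canonical choice of $\a'$. We settle this as follows.

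\vspace{2mm}
\noindent{\bf Duality Theorem.}
{\em Let $d\leq n$.
\begin{enumerate}
\item[{\rm(i)}] Over any $\k$, a strongly conforming $A$ has a strongly conforming Ringel dual $A'$ such that $T^{A'}(n,d)$ is a Ringel dual of $T^A(n,d)$.
\item[{\rm(ii)}] Over a field, the construction $A\mapsto T^{\hat A}(n,d)$ commutes with Ringel duality, up to Morita superequivalence, for all $A$.
\item[{\rm(iii)}] There is a conforming $A$ of rank $5$ over $\Z$ with the following property. Over a field of odd characteristic $p\leq n$, no algebra $T^{A'}_{\a'}(n,p)$, with $A'$ a Ringel dual of $A$ and $\a'$ arbitrary, is Morita equivalent to a Ringel dual of $T^A(n,p)$.
\end{enumerate}}
\vspace{2mm}

Several of our tools come from earlier work. Calibrated modules, their modified divided powers, the pairing on these, and the idea of applying them to a tilting module are taken from \cite{KW2}. Cauchy filtrations are used to obtain highest weight and cellular structures, in the purely even case, by Krause \cite{Kr} and Axtell \cite{Ax2}. Part (i) of the Main Theorem reduces quickly to \cite{Bo} once the standard modules are expressed through Weyl functors on superspaces. These functors are versions of Schur complexes \cite{ABW,Ax1}, for which Littlewood--Richardson filtrations are found in \cite{Bo2}. For reductive groups, the inequality `$\leq$' in part (iii) of the Main Theorem is due to Friedlander and Parshall \cite{FP}. Our proof of the equality is modeled on the compatibility of classical Ringel duality with tensor products \cite{Ch,To}; see also \cite{FG}. The main new ingredient is strong conformity.

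Section~\ref{SPrelim} collects facts on quasi-hereditary superalgebras. In Section~\ref{SSchur} we construct generalized Schur algebras over $\k$ and describe their standard modules. Tensor products are treated in Section~\ref{STens}, and the proof of the Main Theorem is completed in Section~\ref{SModel}. The Duality Theorem is proved in Section~\ref{SRingel}.

\section{Preliminaries}\label{SPrelim}

\subsection{General notation}
We fix a non-zero commutative ring $\k$. A \emph{superspace} is a finitely generated projective $\k$-supermodule, and ranks are computed locally. Algebras are unital superalgebras, modules are supermodules, and both are assumed to be superspaces. An even isomorphism is denoted `$\simeq$', and $\Pi$ is the parity change. If $V$ is a left $A$-module, then $V^*=\Hom_\k(V,\k)$ is a right module, and $\End_A(V)^\op$ is the superalgebra of all $A$-linear maps, acting on $V$ on the right without signs. We write $V^n$ for columns and ${}^nV$ for rows of length $n$ with entries in $V$. Everything said about left modules has a right analogue, which we use without comment.

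\subsection{Quasi-hereditary superalgebras}\label{SSQH}
Let $I=\{0<1<\dots<l\}$. Given orthogonal even idempotents $e_i\in A$ for $i\in I$, let $A^{\geq i}$ and $A^{>i}$ be the ideals generated by the $e_j$ with $j\geq i$ and $j>i$, respectively. Put
$$\De(i):=Ae_i/A^{>i}e_i,\qquad \De^\op(i):=e_iA/e_iA^{>i},\qquad\nabla(i):=\De^\op(i)^*.$$
We call $(e_i)$ a \emph{heredity system}, and $A$ \emph{quasi-hereditary}, if $A^{\geq0}=A$, the $\De(i)$ and $\De^\op(i)$ are superspaces, $e_i\De(i)\simeq\k$, and multiplication gives $\De(i)\otimes\De^\op(i)\simeq A^{\geq i}/A^{>i}$.

The standard idempotents of heredity data $I,X,Y$ in the sense of \cite{KM1,KW1} form a heredity system for any total order refining the order of $I$, with the same standard modules \cite[\S2]{KM1}. Conversely, if finitely generated projective $\k$-modules are free, a heredity system yields heredity data: lift homogeneous bases of the $f\De(i)$ to $fAe_i$, for $f=e_0,\dots,e_l,1-\sum e_j$, and do the same on the right.

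\begin{Lemma}\label{LRec}
Let $A=J_0\supseteq\dots\supseteq J_{l+1}=0$ be ideals and $e_0,\dots,e_l$ be orthogonal even idempotents. Suppose that $J_i/J_{i+1}\simeq D_i\otimes D_i'$ as bimodules, where $e_jD_i=0=D_i'e_j$ for $j>i$ and $e_iD_i\simeq\k\simeq D'_ie_i$. Then $(e_i)$ is a heredity system, $J_i=A^{\geq i}$, $D_i\simeq\De(i)$ and $D_i'\simeq\De^\op(i)$.
\end{Lemma}
\begin{proof}
As $e_i$ kills $A/J_i$, it lies in $J_i$. Let $\bar A=A/J_{i+1}$, and let $v,v'$ generate $e_iD_i$, $D_i'e_i$. The algebra $e_i\bar Ae_i$ is free on $v\otimes v'$, so its identity $e_i$ is a unit multiple of $v\otimes v'$. Hence $\bar Ae_i=D_i\otimes v'$, $e_i\bar A=v\otimes D_i'$, and multiplication identifies $\bar Ae_i\otimes e_i\bar A$ with $J_i/J_{i+1}$.
\end{proof}

Let $A$ be quasi-hereditary. Denote by $\cF(\De)$ the class of modules with a finite filtration whose factors have the form $\De(i)\otimes E$ for superspaces $E$. Define $\cF(\De^\op)$ and $\cF(\nabla)$ likewise. For a left module $V$ and a right module $W$ put
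$$m_i(V):=\De^\op(i)\otimes_AV,\qquad m_i(W):=W\otimes_A\De(i).$$
The next facts are well known.

\begin{Lemma}\label{LQH}
Let $V\in\cF(\De)$ and $W\in\cF(\De^\op)$.
\begin{enumerate}
\item[{\rm(i)}] We have $m_i(\De(j))=\delta_{ij}\k$ and $\Tor^A_k(W,V)=0=\Ext^k_A(V,W^*)$ for $k>0$. Moreover, $A^{\geq i}V/A^{>i}V\simeq\De(i)\otimes m_i(V)$, and this canonical filtration of $V$ induces a filtration of $W\otimes_AV$ with factors $m_i(W)\otimes m_i(V)$.
\item[{\rm(ii)}] Let $e=e_1+\dots+e_l$ and $B=eAe$. Then $e_1,\dots,e_l$ is a heredity system in $B$ with standard modules $e\De(i)$. The functor $Ae\otimes_B-$ is exact on $\cF(\De_B)$, and $Ae\otimes_BeV\simeq A^{>0}V$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Each $A^{\geq r}/A^{>r}$ is an idempotent ideal of $A/A^{>r}$, projective on both sides. So $\Tor^A(\De^\op(i),\De(j))$ can be computed over $A/A^{>r}$ for $r=\max(i,j)$, where one of the two modules is projective. This gives the statements on $m_i(\De(j))$ and $\Tor$. The rest follows by duality and by tensoring with the chain of ideals $A^{\geq i}$.

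(ii) Apply Lemma~\ref{LRec} to the ideals $eA^{\geq i}e$. Then apply (i) over $B$ to $Ae$, which has a bimodule filtration with factors $\De(i)\otimes\De^\op(i)e$ for $i>0$.
\end{proof}

The canonical filtration shows that $\cF(\De)$ is closed under direct summands. The identification $m_i(\De(i))=\k$ gives a map $\theta_i:\De(i)\to\nabla(i)$.

A module in $\cF(\De)\cap\cF(\nabla)$ is \emph{tilting}. A tilting module $\T$ is \emph{full} if for each $i$ it has a summand $\T_i$ with $e_j\T_i=0$ for $j>i$ and $e_i\T_i$ free of rank $1$. In that case $\End_A(\T)^\op$ is a \emph{Ringel dual} of $A$.

Two quasi-hereditary algebras are \emph{equivalent} if there is a Morita equivalence, given by superbimodules, which matches their modules $\De(i)$ up to even isomorphism. For example, $A$ is equivalent to $fAf$ for $f=\sum e_i$.

\subsection{Adjoining a minimal weight}\label{SSGlue}
We recall a construction going back to \cite{MV,DR}. Let $B$ have a heredity system $e_1,\dots,e_l$ with sum $e=1_B$. Let $M\in\cF(\De_B)$, $N\in\cF(\De^\op_B)$, and let $\mu:M\otimes N\to B$ be an even bimodule map. Using $\mu$ to multiply $M$ by $N$, we get an algebra
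$$[B,M,N,\mu]:=\begin{pmatrix}B&M\\ N&\k e_0\oplus(N\otimes_BM)\end{pmatrix}=\k e_0\oplus\big((B\oplus N)\otimes_B(B\oplus M)\big)$$
with identity $e_0+e$. By Lemmas~\ref{LRec} and \ref{LQH}(i), it has the heredity system $e_0,\dots,e_l$, with $\De(0)=\k$ and $\De(i)=\De_B(i)\oplus m_i(N)$ for $i>0$. By Lemma~\ref{LQH}(ii), every quasi-hereditary $A$ with $l>0$ and $\sum e_i=1$ has this form, with $M=eAe_0$ and $N=e_0Ae$. A module over it is the same as a $B$-module $V$ together with a factorization
\begin{equation}\label{EFact}
N\otimes_BV\to E\to\Hom_B(M,V)
\end{equation}
of the map induced by $\mu$. Here $V$ is the $e$-part and $E$ is the $e_0$-part of the module.

\begin{Lemma}\label{LMoves}
The equivalence class of $[B,M,N,\mu]$ is unchanged if we
\begin{enumerate}
\item[{\rm(i)}] replace $B$ with an equivalent algebra and transport $M,N,\mu$;
\item[{\rm(ii)}] replace $M,N$ with $M\oplus\Pi Bf$, $N\oplus\Pi fB$ for an even idempotent $f\in B$, and $\mu$ with $(x,b)\otimes(y,b')\mapsto\mu(x,y)+bb'$.
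\end{enumerate}
\end{Lemma}
\begin{proof}
Part (i) is clear from (\ref{EFact}). In (ii), $h=f\otimes f\in\Pi fB\otimes_B\Pi Bf$ is an even idempotent of the new algebra, lying in the ideal generated by $e$. So truncation by $1-h$ is a Morita equivalence. It returns the old algebra and its standard modules.
\end{proof}

\subsection{Calibrated modules}\label{SSCal}
A \emph{calibration} of a superspace $V$ is a $\k$-direct summand $V^\circ\subseteq V_\0$. We write $\ul V$ for $V$ calibrated by $V_\0$. Morphisms are even maps preserving calibrations. We put $(V\otimes W)^\circ=V^\circ\otimes W^\circ$, and let $(V^*)^\circ$ be the annihilator of $V^\circ$ in $V^*_\0$. A short sequence is \emph{exact} if it is exact on the superspaces and on the calibrations. Such a sequence splits, and its dual is exact. A \emph{calibrated algebra} is an algebra $A$ calibrated by a unital subalgebra $\a$. A \emph{calibrated module} over it is required to satisfy $\a V^\circ\subseteq V^\circ$. We ignore parity for $\a$-modules.

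A calibrated quasi-hereditary algebra is \emph{conforming} if all $e_i\in\a$ and the image of $\a\cap A^{\geq i}$ in $\De(i)\otimes\De^\op(i)$ is $\De(i)_\0\otimes\De^\op(i)_\0$ for all $i$. By Lemma~\ref{LRec}, $(e_i)$ is then a heredity system in $\a$, with $\De_\a(i)=\De(i)_\0$ and $\nabla_\a(i)=\nabla(i)_\0$. For based algebras this is the notion from the introduction: lift the even basis vectors inside $\a$.

Let $A$ be conforming. A calibrated module is \emph{$\De$-calibrated} if it is built by exact sequences from modules $\ul{\De(i)}\otimes\ul E$. It is \emph{$\nabla$-calibrated} if its dual is a $\De$-calibrated right module.

\begin{Lemma}\label{LCal}
{\rm(i)} If $V$ is $\De$-calibrated, then $V^\circ\in\cF(\De_\a)$ and the maps $m_i^\a(V^\circ)\to m_i(V)_\0$ are bijective. Conversely, let $V\in\cF(\De)$ and $U\in\cF(\De_\a)$. Any $\a$-map $U\to V_\0$ inducing such bijections identifies $U$ with a $\De$-calibration, for which the canonical filtration of $V$ has factors $\ul{\De(i)}\otimes\ul{m_i(V)}$.

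{\rm(ii)} If $W,V$ are $\De$-calibrated right and left modules, then $W^\circ\otimes_\a V^\circ$ is a calibration of $W\otimes_AV$, which then has a filtration with factors $\ul{m_i(W)}\otimes\ul{m_i(V)}$.
\end{Lemma}
\begin{proof}
The first claim follows from the exactness of $m_i$ and $m_i^\a$. For the others, compare the filtrations of Lemma~\ref{LQH}(i) over $\a$ and over $A$. On each factor the map is the inclusion of the tensor product of the even parts.
\end{proof}

\section{Generalized Schur algebras}\label{SSchur}

\subsection{Definition}
For a calibrated superspace $V$, consider the graded supercommutative algebra
$$\G V=\bigoplus_{d\geq0}\G^dV:=\big(D(V^\circ)\otimes_{\Sym(V^\circ)}\Sym(V_\0)\big)\otimes\Lambda(V_\1),$$
where $D$ is the divided power algebra. Its product is denoted $*$. It is spanned by \emph{monomials} $v_1^{(a_1)}*\dots*v_r^{(a_r)}$, in which the $v_s$ are homogeneous, not necessarily distinct, and $a_s\leq1$ unless $v_s\in V^\circ$. The functor $\G$ commutes with base change, and $*$ gives the \emph{exponential isomorphism} $\G V\otimes\G W\simeq\G(V\oplus W)$.

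\begin{Lemma}\label{LCirc}
There are natural, associative and symmetric products $\G^dV\otimes\G^dW\to\G^d(V\otimes W)$, with unit $1^{(d)}\in\G^d\ul\k$, such that
\begin{equation}\label{EProd}
(v_1^{(a_1)}*v_2^{(a_2)}*\cdots)\otimes(w_1^{(b_1)}*w_2^{(b_2)}*\cdots)\mapsto\sum_{(c_{st})}\pm\mathop{*}_{s,t}(v_s\otimes w_t)^{(c_{st})}.
\end{equation}
The sum is over the non-negative integer matrices with row sums $a_s$ and column sums $b_t$, and the signs follow the sign rule.
\end{Lemma}
\begin{proof}
Call $V$ free if $V^\circ$, $V_\0/V^\circ$ and $V_\1$ are free. For free $V$ over a domain of characteristic $0$, sending $v^{(a)}$ to $v^{\otimes a}$ and $*$ to the shuffle product embeds $\G^dV$ into $V^{\otimes d}$. The isomorphism $V^{\otimes d}\otimes W^{\otimes d}\simeq(V\otimes W)^{\otimes d}$ satisfies (\ref{EProd}), as one sees by sorting pairs of words by their content. Since $c_{st}>1$ forces $v_s\otimes w_t\in V^\circ\otimes W^\circ$, it restricts to the required product.

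Base change from $\Z$ now defines the product for free $V,W$ with chosen bases over any $\k$. Naturality is a polynomial identity in the matrix entries of the morphisms. It holds over polynomial rings over $\Z$, hence over $\k$. Finally, every calibrated superspace is a summand of a free one.
\end{proof}

For a calibrated algebra $A$ we thus have algebras
$$T(n,d)=T^A_\a(n,d):=\G^dM_n(A),\qquad S^A(n,d):=\G^d\ul{M_n(A)},$$
and for a calibrated $A$-module $V$ we have the $T(n,d)$-module $\G^d(V^n)$. By (\ref{EProd}), the exponential isomorphism for a direct product of two algebras respects multiplication and actions on modules. So the diagonal of $M_n(A)$ induces a supercocommutative coproduct on $\bigoplus_dT(n,d)$, which we use to tensor modules. The exponential isomorphism for modules, and hence the product and the coproduct of $\G(V^n)$, are then homomorphisms of modules.

Over a domain of characteristic $0$, the embedding in the last proof identifies the monomial basis of $T(n,d)$ with the basis $\{\eta^{\boldsymbol b}_{\boldsymbol r,\boldsymbol s}\}$ of \cite{KM2,KW1} up to signs, and respects coproducts. So we recover the bisuperalgebras of those papers and their scalar extensions.

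\subsection{Properties of divided powers}
In this subsection $A$ is any calibrated algebra, and $V,W$ are calibrated left and right modules.

\begin{Lemma}\label{LGa}
{\rm(i)} An exact sequence $0\to V_1\to V\to V_2\to0$ of calibrated modules gives a filtration of $\G^d(V^n)$ with factors $\G^c(V_1^n)\otimes\G^{d-c}(V_2^n)$, larger $c$ being lower. The same holds for bimodules.

{\rm(ii)} Evaluation induces a perfect pairing between $\G^d(E^*)$ and $\G^dE$ for any calibrated superspace $E$. In particular, $\G^d(V^n)^*\simeq\G^d({}^n(V^*))$ as right modules.

{\rm(iii)} Let $\beta:W\otimes V\to Z$ be an $A$-balanced surjective morphism which maps $W^\circ\otimes V^\circ$ onto $Z^\circ$. If $d\leq n$, the induced map $\G^d({}^nW)\otimes_{T(n,d)}\G^d(V^n)\to\G^dZ$ is surjective.
\end{Lemma}
\begin{proof}
(i) Take the submodules $\sum_{b\geq c}\G^b(V_1^n)*\G^{d-b}(V^n)$. A splitting over $\k$ shows that $*$ induces the stated isomorphisms.

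(ii) Evaluation is a morphism from $E^*\otimes E$ to $\k$ with the zero calibration, and $\G^d$ of the latter is $\Sym^d\k=\k$. We may assume that $E$ is free. An even basis vector lies in $E^\circ$ exactly when its dual does not lie in $(E^*)^\circ$. So by (\ref{EProd}) the monomial bases are dual up to signs.

(iii) The target is spanned by the elements $\mathop{*}_{s=1}^r\beta(w_s,v_s)^{(a_s)}$ with $r\leq d$, where $a_s=1$ unless $w_s\in W^\circ$ and $v_s\in V^\circ$. Place $w_s$ and $v_s$ in position $s$ of a row and of a column. By (\ref{EProd}), our element is the image of $\pm(\mathop{*}_sw_s^{(a_s)})\otimes(\mathop{*}_sv_s^{(a_s)})$.
\end{proof}

For a $T(n,d)$-module $M$ put $\Phi_W(M):=\G^d({}^nW)\otimes_{T(n,d)}M$.

\begin{Lemma}\label{LMon}
Let $d+c\leq n$, and let $M,M'$ be modules over $T(n,d)$, $T(n,c)$. The coproduct of $\G({}^nW)$ induces a natural isomorphism
$$\Phi_W(M\otimes M')\simeq\Phi_W(M)\otimes\Phi_W(M').$$
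It is $\G^{d+c}C$-linear if $W$ is a calibrated $(C,A)$-bimodule. If $M$ and $M'$ are projective, so is $M\otimes M'$.
\end{Lemma}
\begin{proof}
Let $E_{rs}$ be the matrix units. The identity of $T(n,d)$ is the sum of the orthogonal idempotents $1_\alpha=\mathop{*}_rE_{rr}^{(\alpha_r)}$ over compositions $\alpha$ of $d$. The module $T(n,d)1_\alpha\simeq\bigotimes_r\G^{\alpha_r}(A^n)$ is unchanged when the parts of $\alpha$ are permuted. By right exactness, it therefore suffices to treat $M=T(n,d)1_\alpha$ and $M'=T(n,c)1_\beta$ with $\alpha,\beta$ of disjoint supports. Then $M\otimes M'\simeq T(n,d+c)1_{\alpha+\beta}$, with generator $1_\alpha\otimes1_\beta$. Our map becomes
$$\G^{d+c}({}^nW)1_{\alpha+\beta}\to\G^d({}^nW)1_\alpha\otimes\G^c({}^nW)1_\beta,$$
which is inverse to the exponential isomorphism.
\end{proof}

\subsection{Weyl functors}
For $N\geq d$, let $S(N,d)=\G^d\ul{M_N(\k)}$ be the classical Schur algebra. We use two facts about it, both valid over $\Z$ and hence over $\k$.
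\begin{enumerate}
\item[{\sf(W1)}] The $1_\la$, for partitions $\la$ of $d$ ordered lexicographically, form a heredity system. Its standard modules are the Weyl modules $\W_\la$, $\W_\la^\op$ \cite{Gr}.
\item[{\sf(W2)}] $\W_\la\otimes\W_\mu$ has a filtration with factors $\W_\nu$, each occurring $c^\nu_{\la,\mu}$ times. This is the dual form of the theorem of \cite{Bo}.
\end{enumerate}
For a superspace $V$ and an $S(N,d)$-module $M$, define
$$M(V):=\G^d({}^N\ul V)\otimes_{S(N,d)}M.$$
If $V$ is a module over an algebra $C$, then $M(V)$ is a $\G^d\ul C$-module. The mirror construction gives $\W^\op_\la(V)$. The algebras $S(N,d)$ for different $N\geq d$ are Morita equivalent by idempotent truncation, so $\W_\la(V)$ does not depend on $N$. If $V$ has rank $a|b$, let $s_\la[V]$ be the value of the Schur function $s_\la$ under the specialization $p_k\mapsto a-(-1)^kb$ of the power sums.

\begin{Lemma}\label{LWeyl}
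{\rm(i)} The functor $M\mapsto M(V)$ is exact on modules with Weyl filtrations, and $\W_\la(V)$ is a superspace of rank $s_\la[V]$.

{\rm(ii)} If $V$ is a left $C$-module and $V'$ is a right $C'$-module, then $\G^d(\ul V\otimes\ul{V'})$ has a bimodule filtration with one factor $\W_\la(V)\otimes\W^\op_\la(V')$ for each partition $\la$ of $d$, larger $\la$ being lower.
\end{Lemma}
\begin{proof}
(i) If $V$ has a homogeneous basis, the right module $\G^d({}^N\ul V)$ is a direct sum of tensor products of divided and exterior powers of ${}^N\k$. So it has a Weyl filtration by {\sf(W2)}. In general it is a summand of such a module. Now apply Lemma~\ref{LQH}(i), noting that $\W_\la(V)=m_\la(\G^d({}^N\ul V))$. The rank is read off from the character of $\G({}^N\ul V)$, which is
$$\prod_r(1+z_r)^b(1-z_r)^{-a}=\sum_\la s_\la[V]\,s_\la(z_1,\dots,z_N).$$

(ii) By Lemma~\ref{LQH}(i), $\G^d({}^N\ul V)\otimes_{S(N,d)}\G^d((\ul{V'})^N)$ has a filtration of the required form. It maps onto $\G^d(\ul V\otimes\ul{V'})$ by Lemma~\ref{LGa}(iii). Since $p_k[V]p_k[V']=p_k[V\otimes V']$, the Cauchy identity gives
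\begin{equation}\label{ECauchy}
\sum_{|\la|=d}s_\la[V]\,s_\la[V']=s_{(d)}[V\otimes V'].
\end{equation}
So the two superspaces have the same rank, and the surjection is bijective.
\end{proof}

\subsection{Standard modules}\label{SSStd}
Let $A$ be quasi-hereditary. For any $n$ and any multipartition $\bla=(\la^{(i)})_{i\in I}$ of $d$, define $S^A(n,d)$-modules
$$\De(\bla):=\bigotimes_{i\in I}\W_{\la^{(i)}}(\De(i)^n),\qquad\De^\op(\bla):=\bigotimes_{i\in I}\W^\op_{\la^{(i)}}({}^n\De^\op(i)),$$
and $\nabla(\bla):=\De^\op(\bla)^*$. Some of them may vanish if $n<d$.

For the rest of the subsection, $A$ is conforming and $d\leq n$. Put $\|\bla\|:=(|\la^{(l)}|,\dots,|\la^{(0)}|)$, and order the multipartitions of $d$ lexicographically by $(\|\bla\|,\la^{(l)},\dots,\la^{(0)})$. We have orthogonal idempotents
$$\eta_\bmu:=\mathop{*}_{i,r}(e_iE_{rr})^{(\mu^{(i)}_r)}\in T(n,d).$$
On $\G^d(V^n)$, the idempotent $\eta_\bmu$ projects to the part which has degree $\mu_r^{(i)}$ in $e_iE_{rr}V^n$ for all $i,r$. We refer to $i$ as the \emph{color} of this summand of $V^n$.

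Let $V_i$ be calibrated modules with $e_jV_i=0$ for $j>i$. Considering the colors $l,l-1,\dots$ in turn, we see:
\begin{enumerate}
\item[$(\dagger)$] $\eta_\bmu\bigotimes_i\G^{d_i}(V_i^n)$ is zero if $\|\bmu\|>(d_l,\dots,d_0)$. If $\|\bmu\|=(d_l,\dots,d_0)$, it equals $\bigotimes_i1_{\mu^{(i)}}\G^{d_i}((e_iV_i)^n)$.
\end{enumerate}

\begin{Theorem}\label{TQH}
The $\eta_\bla$ form a heredity system in $T(n,d)$, with standard modules $\De(\bla)$ and $\De^\op(\bla)$.
\end{Theorem}
\begin{proof}
The calibrated bimodule $M_n(A)$ has a filtration with factors $\ul{\De(i)^n}\otimes\ul{{}^n\De^\op(i)}$. By Lemmas~\ref{LGa}(i) and \ref{LWeyl}(ii), $T(n,d)$ has a chain of ideals with factors $\De(\bla)\otimes\De^\op(\bla)$, larger $\bla$ being lower. By $(\dagger)$, $\eta_\bmu\De(\bla)$ is zero if $\|\bmu\|>\|\bla\|$, and equals $\bigotimes_i1_{\mu^{(i)}}\W_{\la^{(i)}}$ if $\|\bmu\|=\|\bla\|$. So it is zero for $\bmu>\bla$ and is $\k$ for $\bmu=\bla$. The same holds on the right, and Lemma~\ref{LRec} applies.
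\end{proof}

Our order refines that of \cite{KM3,KW1} and our idempotents are the same. So in the setting of those papers the $\De(\bla)$ are their standard modules. This includes the case $n<d$ of \cite[\S4.3]{KW1}, since our definition is compatible with idempotent truncation in $n$.

\begin{Proposition}\label{PComp}
Let $V,W$ be $\De$-calibrated left and right modules. Then $\G^d(V^n)\in\cF(\De)$, and the natural map
$$\G^d({}^nW)\otimes_{T(n,d)}\G^d(V^n)\to\G^d(W\otimes_AV)$$
is an isomorphism.
\end{Proposition}
\begin{proof}
By Lemmas~\ref{LCal}(i), \ref{LGa}(i) and \ref{LWeyl}(ii), $\G^d(V^n)$ has a filtration with factors $\De(\bla)\otimes\bigotimes_i\W^\op_{\la^{(i)}}(m_i(V))$, and similarly for $W$. By Lemma~\ref{LQH}(i), the source of our map is a superspace of rank
$$\sum_\bla\prod_is_{\la^{(i)}}[m_i(W)]\,s_{\la^{(i)}}[m_i(V)].$$
By (\ref{ECauchy}) and Lemma~\ref{LCal}(ii), this is the rank of the target. The map is onto by Lemma~\ref{LGa}(iii).
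\end{proof}

\begin{Lemma}\label{LTop}
Let $V_i$ be calibrated modules with $e_jV_i=0$ for $j>i$ and $e_iV_i\simeq\Pi\k$, and let $V=\bigoplus_iV_i^{\oplus n}$. For each multipartition $\bla$ of $d$, the module $\G^d(V^n)$ has a summand $V_\bla$ such that $\eta_\bmu V_\bla=0$ for $\bmu>\bla$ and $\eta_\bla V_\bla$ is free of rank $1$.
\end{Lemma}
\begin{proof}
Take $V_\bla=\bigotimes_i\bigotimes_c\G^c(V_i^n)$, where $c$ runs over the column lengths of $\la^{(i)}$. Apply $(\dagger)$ and the fact that $\bigotimes_c\Lambda^c(\k^n)$ has highest weight $\la^{(i)}$, with multiplicity $1$.
\end{proof}

\section{Tensor products and standard filtrations}\label{STens}

\subsection{The filtration}
Here $A$ is any quasi-hereditary algebra and $n$ is arbitrary.

\begin{Theorem}\label{TFilt}
The $S^A(n)$-module $\De(\bla)\otimes\De(\bmu)$ has a filtration consisting of $c^\bnu_{\bla,\bmu}$ factors $\simeq\De(\bnu)$ for each $\bnu$. The same holds with $\nabla$ in place of $\De$.
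\end{Theorem}
\begin{proof}
Choose $N\geq|\bla|+|\bmu|$ in the definition of the Weyl functors. By supercocommutativity, and Lemma~\ref{LMon} for the $(M_n(A),\k)$-bimodules $\De(i)^n$,
$$\De(\bla)\otimes\De(\bmu)\simeq\bigotimes_{i\in I}\big(\W_{\la^{(i)}}\otimes\W_{\mu^{(i)}}\big)(\De(i)^n).$$
By {\sf(W2)} and Lemma~\ref{LWeyl}(i), the $i$th factor has a filtration with $c^{\nu}_{\la^{(i)},\mu^{(i)}}$ factors $\W_\nu(\De(i)^n)$ for each $\nu$. Take the tensor product of these filtrations. For $\nabla$, dualize the statement for $\De^\op$.
\end{proof}

\subsection{Filtration dimension}
Let $\k$ be a field, $A$ be conforming and $d\leq n$. A $T(n,d)$-module $V$ lies in $\cF(\De)$ if and only if $\Ext^1(V,\nabla(\bla))=0$ for all $\bla$ \cite[Proposition A2.2]{DoQ}. So by dimension shifting and duality, for $V\neq0$,
$$\dim_\De V=\max\{k\mid\Tor_k(\De^\op(\bla),V)\neq0\ \text{for some}\ \bla\}.$$

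\begin{Theorem}\label{TDim}
If $d+c\leq n$ and $V,V'$ are non-zero modules over $T(n,d)$, $T(n,c)$, then $\dim_\De(V\otimes V')=\dim_\De V+\dim_\De V'$.
\end{Theorem}
\begin{proof}
The right module $W=\bigoplus_i(\Pi\De^\op(i))^{\oplus n}$ with $W^\circ=0$ is $\De$-calibrated. Hence $G_d:=\G^d({}^nW)$ lies in $\cF(\De^\op)$. We claim that
\begin{equation}\label{ETest}
\dim_\De V=\max\{k\mid\Tor_k(G_d,V)\neq0\}.
\end{equation}
Let $g=\dim_\De V$, so that $\Tor_k(-,V)$ vanishes on $\cF(\De^\op)$ for $k>g$. Choose $\bla$ with $\Tor_g(\De^\op(\bla),V)\neq0$. The canonical filtration of the summand given by Lemma~\ref{LTop} embeds $\De^\op(\bla)$ into $G_d$, up to parity, with cokernel in $\cF(\De^\op)$. So $\Tor_g(\De^\op(\bla),V)$ embeds into $\Tor_g(G_d,V)$, which proves (\ref{ETest}).

Let $P,P'$ be projective resolutions of $V,V'$. By Lemma~\ref{LMon}, $P\otimes P'$ is a projective resolution of $V\otimes V'$, and $\Phi_W(P\otimes P')\simeq\Phi_W(P)\otimes\Phi_W(P')$. Therefore
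$$\Tor_*(G_{d+c},V\otimes V')\simeq\Tor_*(G_d,V)\otimes\Tor_*(G_c,V').$$
Compare the top degrees using (\ref{ETest}).
\end{proof}

The costandard version follows by dualizing the statement for right modules.

\begin{Remark}
The `only if' in part (iii) of the Main Theorem can fail for $d+c=n+1$. Take $A=\k$ of characteristic $2$ and $n=2$. Steinberg's tensor product theorem gives $L(2)\otimes L(1)\simeq\De(3)$, but the simple module $L(2)$ has no standard filtration.
\end{Remark}

\section{Every quasi-hereditary superalgebra is equivalent to a conforming one}\label{SModel}

\subsection{Strong conformity}
Conformity describes the even parts of $\De(k)$ and $\nabla(k)$ as $\a$-modules. We now impose conditions on the odd parts.

\begin{Definition}\label{DStrong}
A conforming algebra $A$ is \emph{strongly conforming} if
$$\De(k)_\1\in\cF(\nabla_\a)\quad\text{and}\quad\nabla(k)_\1\in\cF(\De_\a)\qquad(k\in I).$$
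Over a field, such an algebra is \emph{reduced} if for all $i,k\in I$ every composition of $\a$-maps
$$\De_\a(i)\to\De(k)_\1\xrightarrow{\ \theta_k\ }\nabla(k)_\1\to\nabla_\a(i)$$
is zero.
\end{Definition}

Both conditions are left-right symmetric. Call a vector $v\in e_i\De(k)_\1$ \emph{singular of weight $i$} if $e_j\a v=0$ for all $j>i$, and similarly in $\De^\op(k)_\1$. Such vectors correspond to maps from $\De_\a(i)$. So being reduced means that singular vectors of equal weight in $\De^\op(k)_\1$ and $\De(k)_\1$ are orthogonal.

If $A$ is purely even, or if it is conforming with $\a=\bigoplus_i\k e_i$, then it is strongly conforming. Over a field, purely even algebras and extended zigzag algebras are reduced, because $\theta_k$ vanishes on their $\De(k)_\1$.

\begin{Lemma}\label{LLift}
Let $A$ be strongly conforming.
\begin{enumerate}
\item[{\rm(i)}] If $V$ is $\De$-calibrated, then $V_\0/V^\circ\in\cF(\nabla_\a)$. If $V$ is $\nabla$-calibrated, then $V^\circ\in\cF(\De_\a)$.
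\item[{\rm(ii)}] Given an exact sequence of modules $0\to V'\to V\to V''\to0$ and $\De$-calibrations of $V'$ and $V''$, some calibration of $V$ makes it an exact sequence of calibrated modules. In particular, every $V\in\cF(\De)$ has a $\De$-calibration.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) The module $V_\0/V^\circ$ has a filtration with factors $\De(i)_\1\otimes m_i(V)_\1$. The second claim is dual to the first.

(ii) Let $U\subseteq V_\0$ be the preimage of $(V'')^\circ$. By (i) and Lemma~\ref{LQH}(i), the sequence of $\a$-modules
$$0\to V'_\0/(V')^\circ\to U/(V')^\circ\to(V'')^\circ\to0$$
splits. Let $V^\circ/(V')^\circ$ be the image of a splitting.
\end{proof}

\subsection{Existence}

\begin{Theorem}\label{TExist}
Every quasi-hereditary algebra $A$ is equivalent to a strongly conforming one. Over a field, it is equivalent to a reduced one.
\end{Theorem}
\begin{proof}
We may assume that $\sum e_i=1$, and use induction on $l$. If $l=0$ then $A=\k$. Otherwise $A=[B,M,N,\mu]$. By induction and Lemma~\ref{LMoves}(i), we may assume that $B$, calibrated by $\b$, is strongly conforming, and reduced if $\k$ is a field. In this proof $\De(j)$ and $m_j$ refer to $B$.

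Choose $\De$-calibrations of $M$ and $N$ by Lemma~\ref{LLift}. The $\k$-modules
$$H_j:=\Hom_\b(M^\circ,\De(j)_\1),\qquad H_j':=\Hom_\b(N^\circ,\De^\op(j)_\1)$$
are finitely generated projective by Lemma~\ref{LQH}(i). Define
$$\rho_j:m_j(N)_\1\to H_j,\qquad\rho_j(y\otimes v)(x)=\mu(x,y)v,$$
and similarly $\rho'_j:m_j(M)_\1\to H_j'$. The map $\mu$ also induces a pairing of $m_j(M)$ with $m_j(N)$. For $0\leq k\leq l$, consider the conditions:
\begin{enumerate}
\item[$(a_k)$] $\mu(M^\circ,N^\circ)\subseteq\b+B^{>k}$;
\item[$(b_k)$] $\rho_j$ and $\rho_j'$ are surjective for $1\leq j\leq k$;
\item[$(c_k)$] if $\k$ is a field, $\ker\rho'_j$ is orthogonal to $\ker\rho_j$ for $1\leq j\leq k$.
\end{enumerate}
They hold trivially for $k=0$. Assume that they hold for $k-1$. We will arrange them for $k$ by the moves of Lemma~\ref{LMoves}(ii).

\emph{Step 1: conditions $(a_k)$ and $(b_k)$.} By $(a_{k-1})$, $\mu$ induces a $\b$-bimodule map
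$$\bar\mu:M^\circ\otimes N^\circ\to(\b+B_\0^{\geq k})/(\b+B_\0^{>k})=\De(k)_\1\otimes\De^\op(k)_\1.$$
As $\De(k)_\1$ and $H_k'$ are projective over $\k$, the space of such maps is $H_k\otimes H_k'$. Write $\bar\mu=-\sum_{s=1}^rf_s\otimes g_s$. Adding terms $f\otimes0$ and $0\otimes g$, we may assume that the $f_s$ span $H_k$ and the $g_s$ span $H_k'$.

Choose $\De$-calibrations of $P=\Pi Be_k$ and $P'=\Pi e_kB$. Since $m_j(P)_\0=0$ for $j\leq k$, we have $P^\circ=\b^{>k}P^\circ$. So there is a surjection $P_\0/P^\circ\to\De(k)_\1$. Its kernel $(B^{>k}P)_\0/P^\circ$ lies in $\cF(\nabla_\b)$ by Lemma~\ref{LLift}(i). Hence each $f_s$ lifts to a $\b$-map $\hat f_s:M^\circ\to P_\0/P^\circ$. Calibrate $\tilde M:=M\oplus P^{\oplus r}$ by
$$\tilde M^\circ:=\{(x,p_1,\dots,p_r)\mid x\in M^\circ,\ p_s+P^\circ=\hat f_s(x)\ \text{for all}\ s\}.$$
The sequence $0\to P^{\oplus r}\to\tilde M\to M\to0$ is exact, so $\tilde M$ is $\De$-calibrated. Define $\tilde N$ in the same way from $P'$ and the $g_s$, and let $\tilde\mu$ be as in Lemma~\ref{LMoves}(ii).

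On $\tilde M^\circ\otimes\tilde N^\circ$, the value $\mu(x,y)+\sum_sp_sp_s'$ of $\tilde\mu$ lies in $\b+B^{\geq k}$. Its class is $\bar\mu(x,y)+\sum_sf_s(x)\otimes g_s(y)=0$, so $(a_k)$ holds for the new data. For $j\leq k$ we have $\Hom_\b(P^\circ,\De(j)_\1)=0$, so $H_j$ is unchanged. For $j<k$ the map $\rho_j$ is unchanged too. The new $\rho_k$ sends the generator of the $s$th copy of $m_k(P')$ to $f_s$. The same holds for the $\rho_j'$. Thus $(a_k)$, $(b_k)$, $(c_{k-1})$ hold, and we drop the tildes.

\emph{Step 2: condition $(c_k)$.} Suppose that $\k$ is a field and $(c_k)$ fails. There are odd $x\in e_kM$ and $y\in Ne_k$, with classes in $\ker\rho_k'$ and $\ker\rho_k$, such that $b:=\mu(x,y)\equiv e_k$ modulo $B^{>k}$. Fitting's lemma gives a polynomial $b'$ in $b$ such that $f:=bb'$ is an idempotent, $b'f=b'$, and $f\equiv b'\equiv e_k$. Replace $x,y$ with $fx,yb'$. Their classes are unchanged, and now $x=fx$, $y=yf$, $\mu(x,y)=f$. We get $\mu$-orthogonal decompositions
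$$M=M_1\oplus Bx,\qquad N=N_1\oplus yB,$$
with $M_1=\ker\mu(-,y)$, $N_1=\ker\mu(x,-)$, $Bx\simeq\Pi Bf$ and $yB\simeq\Pi fB$. By Lemma~\ref{LMoves}(ii) we may pass to $M_1,N_1$.

Since $\mu(M^\circ,y)\subseteq B^{>k}$, the image of $M^\circ$ in $M/B^{>k}M$ lies in $M_1/B^{>k}M_1$. It is a $\De$-calibration of that module by Lemma~\ref{LCal}(i), and it lifts to one of $M_1$ by Lemma~\ref{LLift}(ii). Treat $N_1$ in the same way. The conditions $(a_k)$, $(b_k)$, $(c_{k-1})$ only involve the data modulo $B^{>k}$, and the lines removed from $m_k(M)$ and $m_k(N)$ lie in $\ker\rho_k'$ and $\ker\rho_k$. So these conditions persist. As $\dim M$ has dropped, after finitely many such steps $(c_k)$ holds.

\emph{Step 3: conclusion.} We have reached $k=l$. By $(a_l)$ we can form $\a:=[\b,M^\circ,N^\circ,\mu]$. Lemma~\ref{LCal}(ii), applied to $B\oplus N$ and $B\oplus M$, shows that $\a$ is a subalgebra of $A$ which makes $A$ conforming. We have $\De_A(0)_\1=0$. For $j>0$, the natural $\a$-map
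$$\De_A(j)_\1=\De(j)_\1\oplus m_j(N)_\1\ \to\ \Hom_\b(e\a,\De(j)_\1)=\De(j)_\1\oplus H_j$$
is $\mathrm{id}\oplus\rho_j$, so it is onto by $(b_l)$. Its target is in $\cF(\nabla_\a)$ by the dual of Lemma~\ref{LQH}(ii), and its kernel is $\nabla_\a(0)\otimes\ker\rho_j$. Thus $\De_A(j)_\1\in\cF(\nabla_\a)$, and by symmetry $A$ is strongly conforming.

The singular vectors of positive weight in $\De_A(j)_\1$ are those for $B$, and those of weight $0$ form $\ker\rho_j$. So over a field $A$ is reduced by $(c_l)$.
\end{proof}

\subsection{Uniqueness}\label{SSUnique}
Let $\k$ be a field and $A$ be reduced. Replace each $e_i$ with a primitive idempotent of $e_i\a e_i$ congruent to it modulo $\a^{>i}$, and truncate by the sum $f$ of the new idempotents, cf.\ \cite[Theorem 4.13]{KM1}. The result is still reduced, and $f\a f$ is basic. For $d\leq n$, the algebra $T^{fAf}(n,d)$ is an idempotent truncation of $T^A(n,d)$ which contains a heredity system of the latter, by Theorem~\ref{TQH}. So the two Schur algebras are equivalent.

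\begin{Theorem}\label{TUnique}
Let $A_1,A_2$ be equivalent reduced algebras whose calibrations $\a_1,\a_2$ are basic. Then there is an isomorphism $A_1\simeq A_2$ which preserves calibrations and standard modules.
\end{Theorem}
\begin{proof}
The Morita context gives an algebra $L$ with $1=f_1+f_2$, $Lf_sL=L$ and $A_s=f_sLf_s$. The heredity systems of $A_1$ and $A_2$ are heredity systems of $L$, with the same ideals and standard modules. We seek an even $u\in f_1Lf_2$, invertible in the sense that $uv=f_1$ and $vu=f_2$ for some $v\in f_2Lf_1$, such that $\a_1u=u\a_2$.

We use induction on $|I|$, starting from the zero algebra. Let $J=L^{\geq l}=\De(l)\otimes\De^\op(l)$. The hypotheses pass to the quotient by $J$, so there is a solution $\bar u$ in $L/J$. It identifies the images of $\a_1$ and $\a_2$, with their heredity chains, with one algebra $\bar\a$. The spaces
$$J^+:=\De(l)_\0\otimes\De^\op(l)_\0,\qquad J^-:=\De(l)_\1\otimes\De^\op(l)_\1$$
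are ideals of $L_\0$, and $L_\0$ is the fiber product of $L_\0/J^-$ and $L_\0/J^+$ over $L_\0/J_\0$. As $\a_s\cap J=f_sJ^+f_s$, the algebra $\a_s$ is the preimage in $f_sL_\0f_s$ of the image of a section $\sigma_s:\bar\a\to f_s(L_\0/J^+)f_s$. So it suffices to find an invertible lift of $\bar u$ modulo $J^-$, and an invertible lift modulo $J^+$ which intertwines $\sigma_1$ and $\sigma_2$.

The only simple module of $L_\0/J^-$ not killed by $J^+$ is $S=\theta_l(\De(l)_\0)$, and $J^+$ maps onto $\End_\k(S)$. Each $f_sS$ is a simple $\a_s$-module, so it has dimension $1$. Choose a lift of $\bar u$ which is non-zero on $f_2S$. It is invertible modulo the Jacobson radical, hence invertible.

Now work modulo $J^+$, and let $u$ be any lift. The map $a\mapsto\sigma_1(a)u-u\sigma_2(a)$ is a derivation from $\bar\a$ to $f_1J^-f_2=\Hom_\k(f_2\nabla(l)_\1,f_1\De(l)_\1)$. It is inner, since
$$\Ext^1_{\bar\a}(f_2\nabla(l)_\1,f_1\De(l)_\1)=0$$
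by strong conformity. So we may choose $u$ to be intertwining, and likewise a lift $v$ of $\bar u^{-1}$. Then $z=f_1-uv\in f_1J^-f_1$ centralizes $\sigma_1(\bar\a)$.

Suppose that $z$ is not nilpotent. Then some polynomial $h$ in $z$ without constant term is a non-zero idempotent. In terms of $A_1$-modules, $h$ is an $\a_1$-map $\nabla(l)_\1\to\De(l)_\1$ with $h\theta_lh=h$. So $h\theta_l$ is the identity on the image $Z$ of $h$. For the largest $i$ with $e_iZ\neq0$ there is a non-zero composition $\De_{\a_1}(i)\to Z\to\nabla_{\a_1}(i)$. Inserting $h\theta_l$ into it contradicts the assumption that $A_1$ is reduced. Thus $z$ is nilpotent and $uv$ is invertible. By symmetry so is $vu$, and hence so is $u$.
\end{proof}

For a quasi-hereditary $A$ over a field, we define $\hat A$ to be the unique reduced algebra with basic calibration which is equivalent to $A$. The Main Theorem is now the combination of Theorems~\ref{TFilt}, \ref{TQH}, \ref{TExist}, \ref{TUnique} and \ref{TDim}.

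\section{Ringel duality}\label{SRingel}

\subsection{Calibrated tilting modules}
A \emph{calibrated tilting module} over a conforming algebra is a calibrated module which is both $\De$-calibrated and $\nabla$-calibrated.

\begin{Proposition}\label{PTilt}
If $A$ is strongly conforming, then for each $i\in I$ there is a calibrated tilting module $\T_i$ with $e_j\T_i=0$ for $j>i$ and $e_i\T_i\simeq\Pi\k$.
\end{Proposition}
\begin{proof}
Truncation by $\sum e_j$ is a Morita equivalence for both $A$ and $\a$, so we may assume that $\sum e_j=1$. Take $\T_0=\Pi\De(0)$. For $i>0$, use the notation of \S\ref{SSGlue}. The algebra $B=eAe$, with $\b=e\a e$, is strongly conforming. By induction on $l$, it has a module $V$ with the required properties.

By Lemma~\ref{LCal}(i), $V':=Ae\otimes_BV$ is $\De$-calibrated by $U':=\a e\otimes_\b V^\circ$. In the same way $V'':=(V^*\otimes_BeA)^*=\Hom_B(eA,V)$ has a $\nabla$-calibration $U''$, and $eU''=V^\circ$. Let $\varphi:V'\to V''$ be the homomorphism extending the identity of $V$. By Lemma~\ref{LLift}(i), $U''\in\cF(\De_\a)$. So by Lemma~\ref{LQH}(ii), $\varphi$ maps $U'$ isomorphically onto $\a^{>0}U''$, and
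$$U''=\varphi(U')\oplus C$$
for some $\k$-submodule $C\subseteq e_0U''$. Applying this to $V^*$ and dualizing, we see that $V'_\0/U'\to V''_\0/U''$ is surjective.

Put $E:=C\oplus e_0V''_\1\subseteq e_0V''$. By (\ref{EFact}), the factorization $e_0V'\to e_0V'\oplus E\to e_0V''$ of $\varphi$ makes $\T_i:=V'\oplus E$ into an $A$-module, with homomorphisms $V'\to\T_i\to V''$. Put $\T_i^\circ:=U'\oplus C$. This is an $\a$-submodule, since $\a=\k e_0+\a e\a$ and $e\a C\subseteq eU''=eU'$.

The quotient of $\T_i$ by $V'$ is $\ul{\De(0)}\otimes\ul E$, so $\T_i$ is $\De$-calibrated. The map $\T_i\to V''$ is surjective, and it takes $\T_i^\circ$ isomorphically onto $U''$. Its kernel is killed by $e$ and has zero calibration, so is $\nabla$-calibrated. Hence $\T_i$ is $\nabla$-calibrated.
\end{proof}

Let $V$ be a calibrated tilting module. The algebra $\End_A(V)^\op$ is dual to $V^*\otimes_AV$, which is calibrated by Lemma~\ref{LCal}(ii). The dual calibration consists of the even endomorphisms preserving $V^\circ$. So $\End_A(V)^\op$ is a calibrated algebra.

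\begin{Proposition}\label{PDual}
Let $A$ be strongly conforming, $\T=\bigoplus_i\T_i$, and $A'=\End_A(\T)^\op$ with its calibration $\a'$. The projections $e_i'$ onto the $\T_i$ form a heredity system in $A'$ for the opposite order on $I$, and $A'$ is strongly conforming. If $\k$ is a field and $A$ is reduced, then $A'$ is reduced.
\end{Proposition}
\begin{proof}
Dualizing the filtration of $\T^*\otimes_A\T$, we get a chain of ideals in $A'$, smaller $i$ being lower, with factors $\De'(i)\otimes\De'^{\,\op}(i)$, where
\begin{align*}
\De'(i)&:=\Pi\,m_i(\T)^*=\Pi\Hom_A(\T,\nabla(i)),\\
\De'^{\,\op}(i)&:=\Pi\,m_i(\T^*)^*=\Pi\Hom_A(\De(i),\T).
\end{align*}
Lemma~\ref{LRec} gives the first claim. The calibration of the $i$th factor is the even annihilator of $m_i(\T^*)_\0\otimes m_i(\T)_\0$, which is $\De'(i)_\0\otimes\De'^{\,\op}(i)_\0$. So $A'$ is conforming.

The $(\a,\a')$-bimodule $\T^\circ$ is dual to $\T^*_\0/(\T^*)^\circ$. The canonical filtration of $\T^*$ therefore gives a bimodule filtration of $\T^\circ$, smaller $j$ being lower, with factors
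\begin{equation}\label{EBimod}
\nabla(j)_\1\otimes\De^\op_{\a'}(j).
\end{equation}
Since $\nabla(j)_\1\in\cF(\De_\a)$, applying $m_i^\a$ shows that $m_i^\a(\T^\circ)\in\cF(\De^\op_{\a'})$. By Lemma~\ref{LCal}(i), the dual of this module is $\De'(i)_\1$, which thus lies in $\cF(\nabla_{\a'})$. Exchanging $\T$ and $\T^*$ gives the other half of strong conformity.

Let $A$ be reduced. Odd vectors of weight $k$ in $\De'(i)$ and $\De'^{\,\op}(i)$ are even maps $\psi:\T_k\to\nabla(i)$ and $\varphi:\De(i)\to\T_k$. They vanish unless $k>i$, and their pairing is given by $\psi\varphi$ up to a non-zero scalar. Suppose that they are singular. Let $\iota:\Pi\De(k)\to\T_k$ and $\pi:\T_k\to\Pi\nabla(k)$ be the canonical maps, so that $\pi\iota$ is a multiple of $\theta_k$.

By (\ref{EBimod}), $\pi$ maps $\T_k^\circ$ onto $\nabla(k)_\1$ with kernel $\sum_{j<k}\T_j^\circ\a'e_k'$. Being singular, $\psi$ kills this kernel. So $\psi=\psi_0\pi$ on $\T_k^\circ$ for some $\a$-map $\psi_0:\nabla(k)_\1\to\nabla_\a(i)$. Dually, there is $\varphi_0:\De_\a(i)\to\De(k)_\1$ such that $\varphi-\iota\varphi_0$ maps $\De_\a(i)$ into $\T_k^\circ$. Hence
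$$(\psi-\psi_0\pi)(\varphi-\iota\varphi_0)=0\quad\text{on }\De_\a(i).$$
As $i\neq k$, we have $\pi\varphi=0$ and $\psi\iota=0$. So $\psi\varphi=-\psi_0\pi\iota\varphi_0$ on $\De_\a(i)$, and this is zero because $A$ is reduced.
\end{proof}

\subsection{The Ringel dual of $T(n,d)$}

\begin{Theorem}\label{TEnd}
Let $A$ be conforming, $V$ be a calibrated tilting module, $C=\End_A(V)^\op$, and $d\leq n$. Then $\mathscr V:=\G^d(V^n)$ is a tilting $T(n,d)$-module, and the right action of $\G^dC$ gives
$$\G^dC\simeq\End_{T(n,d)}(\mathscr V)^\op.$$
\end{Theorem}
\begin{proof}
By Proposition~\ref{PComp} and Lemma~\ref{LGa}(ii), $\mathscr V\in\cF(\De)$ and $\mathscr V^*\in\cF(\De^\op)$. The same two results give
$$\End_{T(n,d)}(\mathscr V)=(\mathscr V^*\otimes_{T(n,d)}\mathscr V)^*\simeq\big(\G^d(V^*\otimes_AV)\big)^*\simeq\G^dC.$$
This identification and the action map both correspond to the trilinear form obtained by applying $\G^d$ to
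$${}^n(V^*)\otimes V^n\otimes C\to\k,\qquad\xi\otimes v\otimes f\mapsto\xi(vf).$$
So they agree, by the associativity in Lemma~\ref{LCirc}.
\end{proof}

\begin{proof}[Proof of parts {\rm(i)} and {\rm(ii)} of the Duality Theorem]
Take $\T$ and $A'$ as in Proposition~\ref{PDual}, and apply Theorem~\ref{TEnd} to $V=\T^{\oplus n}$. The module $\mathscr T_d=\G^d(V^n)$ is tilting, and it is full by Lemma~\ref{LTop}. The corresponding Ringel dual is $\G^dM_n(A')=T^{A'}(n,d)$. This proves (i).

Over a field, we give a Ringel dual of $A$ the heredity system of Proposition~\ref{PDual}, using tilting modules $\T_i$ with all $e_i\T_i$ of the same parity. It is then determined up to equivalence by the equivalence class of $A$. Apply (i) to $\hat A$. The algebra $(\hat A)'$ is reduced by Proposition~\ref{PDual}, and it is equivalent to $A'$. By \S\ref{SSUnique}, $T^{(\hat A)'}(n,d)$ is equivalent to $T^{\widehat{A'}}(n,d)$. This proves (ii).
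\end{proof}

\begin{Remark}
The duality respects tensor products. Let $M,M'\in\cF(\nabla)$ have degrees $d,c$ with $d+c\leq n$. Since $\Hom(\mathscr T_d,M)=(M^*\otimes_{T(n,d)}\mathscr T_d)^*$, the right version of Lemma~\ref{LMon} gives an isomorphism of $T^{A'}(n,d+c)$-modules
$$\Hom(\mathscr T_{d+c},M\otimes M')\simeq\Hom(\mathscr T_d,M)\otimes\Hom(\mathscr T_c,M').$$
\end{Remark}

\subsection{A counterexample}
We prove part (iii) of the Duality Theorem. Let $A$ be the path algebra with basis
$$e_0,\ e_1,\ e_2,\quad x=e_0xe_1\ \text{(even)},\quad y=e_2ye_1\ \text{(odd)}.$$
It has heredity data over $\Z$ with $X(1)=\{e_1,x\}$, $Y(2)=\{e_2,y\}$, and all other $X(i),Y(i)$ equal to $\{e_i\}$. It is conforming, with $\a=A_\0$. We work over a field $\F$ of odd characteristic $p\leq n$ and put $T:=T^A(n,p)$. The indecomposable tilting $A$-modules are
$$Ae_0\simeq\F x\ \hookrightarrow\ Ae_1\ \twoheadrightarrow\ \De(1).$$
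The homomorphisms between them are spanned by the identities, these two maps and their composition.

Suppose that $T'=T^{A'}_{\a'}(n,p)$ is Morita equivalent to a Ringel dual of $T$, even just as an ordinary algebra. Then projective $T'$-modules correspond to tilting $T$-modules. Let $\omega=E_{11}*\dots*E_{pp}\in T'$, and let $\Omega$ be the set of indecomposable tilting modules corresponding to the summands of $T'\omega$. Draw an arrow $P\to P'$ when $\Hom_T(P,P')\neq0$, and call the strongly connected components of $\Omega$ \emph{classes}. A \emph{brick} is a module with endomorphism algebra $\F$.

\begin{Lemma}\label{LOmega}
{\rm(i)} Exactly three indecomposable tilting modules lie outside $\Omega$.

{\rm(ii)} A brick in $\Omega$ forms a class on its own.

{\rm(iii)} If $Q$ is tilting, the functor $\Hom_T(-,Q)$ on $\Omega$ is a direct sum of subfunctors, each generated by its values on a single class.
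\end{Lemma}
\begin{proof}
By (\ref{EProd}), for any $\a'$ the algebra $\omega T'\omega$ is the wreath product $R=A'\wr\Si_p$, and $\omega T'=({}^nA')^{\otimes p}$. We have $A'=D\oplus\operatorname{rad}A'$, where $D$ is a product of three matrix superalgebras and the radical is strictly triangular with respect to them. The algebra $R_0=D\wr\Si_p$ is Morita equivalent to
$$\prod_{d_0+d_1+d_2=p}\F[\Si_{d_0}\times\Si_{d_1}\times\Si_{d_2}].$$
Moreover, $R$ is the direct sum of $R_0$ and an ideal which is strictly triangular with respect to these factors. So $\Omega$ is in bijection with the simple $R_0$-modules, and the classes are the blocks of $R_0$. Part (i) holds because $(1^p)$ is the only $p$-singular partition of size at most $p$. Part (ii) holds because a projective brick over a group algebra is simple. For (iii), write $\omega T'=R\otimes_{R_0}({}^nD)^{\otimes p}$, decompose along the blocks of $R_0$, and apply the Krull--Schmidt theorem.
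\end{proof}

We now locate the three modules outside $\Omega$. For $i=0,1$, the purely odd module $\T_i=\Pi\De(i)$ is a calibrated tilting module. Apply Theorem~\ref{TEnd} to $\T_i^{\oplus2}$, for which $\G^pC=S(2,p)$. It shows that
$$P_i:=\G^p(\T_i^n)\quad\text{and}\quad Q_i:=\G^{p-1}(\T_i^n)\otimes\T_i^n$$
are tilting, with the same homomorphisms as the trivial and the natural permutation modules of $\Si_p$. So $P_i$ is a brick, $Q_i$ is indecomposable and not a brick, and $P_i\to Q_i\to P_i$. By Lemma~\ref{LOmega}(ii), one of $P_0,Q_0$ and one of $P_1,Q_1$ lie outside $\Omega$.

Let $E=\ul{(\F x)^n}\subseteq V=\ul{(Ae_1)^n}$, and put
$$K:=\G^{p-1}E\otimes E,\qquad Z_a:=\G^aE\otimes\G^{p-a}V\quad(0\leq a<p).$$
These modules are projective: $K=T\eta$ and $Z_a=T\eta_a$, where
$$\eta=(e_0E_{11})^{(p-1)}*e_0E_{22},\qquad\eta_a=(e_0E_{11})^{(a)}*(e_1E_{11})^{(p-a)}.$$
As $\dim\eta_aZ_a=1$, each $Z_a$ is a brick. The module $K$ is inflated from $S(n,p)$, and $\End(K)=\End_{\Si_p}(\F^p)$ is local. The coproduct embeds $\G^pE$ into $K$, with cokernel the Weyl module $\W:=\W_{(p-1,1)}(E)$. Let $Q$ be the pushout of
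$$Z_0=\G^pV\ \hookleftarrow\ \G^pE\ \hookrightarrow\ K.$$

\begin{Lemma}
The modules $K$, $Q$ and $Z_1,\dots,Z_{p-1}$ are indecomposable tilting modules.
\end{Lemma}
\begin{proof}
They lie in $\cF(\De)$, since $K$ and the $Z_a$ are projective and $Q/Z_0=\W$ is standard. The module $\ul{Ae_1/\F x}\simeq\ul{\Pi\nabla(2)}$ is $\nabla$-calibrated, so $\G^c(V/E)\in\cF(\nabla)$ for $c\leq p$. For $b<p$, also $\G^bE\simeq\Sym^bE\in\cF(\nabla)$. By Lemma~\ref{LGa}(i) and Theorem~\ref{TFilt}, the modules $K$, $Z_1,\dots,Z_{p-1}$ and $Q/K=\G^pV/\G^pE$ lie in $\cF(\nabla)$.

It remains to see that $Q$ is indecomposable. Its indecomposable submodules $K$ and $Z_0$ are generated by $\eta Q$ and $\eta_0Q$. So each lies in one summand of any decomposition of $Q$. They intersect non-trivially and their sum is $Q$.
\end{proof}

Let $0<a<p$. Multiplication gives a map $Z_a\to Z_0\subseteq Q$. It is non-zero on $\eta Z_a$, since $\binom{p-1}{a-1}\neq0$ in $\F$. So there is a non-zero composition
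\begin{equation}\label{EKZQ}
K\to Z_a\to Q.
\end{equation}
Since $(a,p-a)$ is a weight of $\W$, there is a non-zero map from $\W$ to $\Sym^aE\otimes\Sym^{p-a}E\subseteq Z_a$. This gives a non-zero composition
\begin{equation}\label{EKQZ}
K\hookrightarrow Q\twoheadrightarrow\W\to Z_a.
\end{equation}
By Lemma~\ref{LOmega}(ii), either $Q\notin\Omega$, or none of $Z_1,\dots,Z_{p-1}$ is in $\Omega$. As $p\geq3$, the modules $P_i,Q_i,K,Q,Z_1,\dots,Z_{p-1}$ have distinct highest weights, and the second option contradicts Lemma~\ref{LOmega}(i). So $Q$ is the third module outside $\Omega$, and $K,Z_1\in\Omega$.

Finally, decompose $\Hom_T(-,Q)$ as in Lemma~\ref{LOmega}(iii). Its value at $K$ is $\eta Q=\eta K=\End(K)$, an indecomposable $\End(K)$-module. So this value belongs entirely to one summand $Y$, generated on some class $\mathcal C$. By (\ref{EKZQ}), $Y(Z_1)\neq0$, so there is an arrow from $Z_1$ to a member of $\mathcal C$. The inclusion $K\hookrightarrow Q$ is a sum of maps which factor through members of $\mathcal C$. So by (\ref{EKQZ}), some $P\in\mathcal C$ has a non-zero map $P\to\W\to Z_1$. Therefore $Z_1\in\mathcal C$, and $P=Z_1$ by Lemma~\ref{LOmega}(ii). But $\Hom_T(Z_1,\W)=\eta_1\W=0$. This contradiction completes the proof of the Duality Theorem.

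\end{document}
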